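\documentclass[reprint,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Necessary and sufficient conditions for an emergent local Hamiltonian\\ in the expansion dynamics of lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gas released from a trap admits an emergent eigenstate solution, and an emergent Gibbs ensemble, when time evolution maps its initial Hamiltonian onto a local operator. This is known to happen for Tonks-Girardeau gases in power-law traps [Phys. Rev. A {\bf 96}, 013608 (2017)]. Here we find all cases in which it happens for chains with nearest-neighbor hopping, any number of equally mobile components, and arbitrary finite-range interactions, assuming that a particle can always hop onto an empty site. For any trap that is not linear, an emergent local Hamiltonian exists at one nonzero time if and only if the trap is a polynomial and the gas is ideal, with an exchange statistics set by a unitary involutive solution of the Yang-Baxter equation. It then exists at all times and has a closed form. The Tonks-Girardeau gas and the ideal Bose gas are the only one-component solutions. For the interacting Bose-Hubbard chain, we also show that the only local initial Hamiltonians that stay local are conserved quantities.
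\end{abstract}
\maketitle

\section{Introduction}

Releasing a gas from a trap is one of the simplest ways to drive an isolated quantum system far from equilibrium. Experiments with ultracold atoms have used it to study transport~\cite{schneider,ronzheimer}, quasicondensation at nonzero momenta~\cite{vidmar15}, and dynamical fermionization~\cite{rigol05,wilson}. In some of these expansions, correlations look like those of a ground state. Vidmar, Iyer, and Rigol explained this by showing that a time-evolving state can be an eigenstate of an emergent local Hamiltonian~\cite{vir}. Their examples, which include the interacting XXZ chain, are built on boost operators, whose coefficients are linear in position.

Vidmar, Xu, and Rigol then showed that no boost operator is needed for Tonks-Girardeau gases~\cite{vxr}. They constructed emergent local Hamiltonians for power-law traps, explicitly for the harmonic and quartic ones, and introduced the emergent Gibbs ensemble. The construction has since been applied to adiabatic protocols~\cite{modak}, impenetrable SU($N$) fermions~\cite{zhang19}, generalized thermalization~\cite{zhang21}, and the storage of entangled states~\cite{sur25}. In the converse direction, Sur and Mondaini recently found all quadratic initial Hamiltonians for which a particular engineered free chain keeps a nearest-neighbor emergent Hamiltonian at all times~\cite{sur26}. To our knowledge, it has remained open which interacting gases admit the construction of Ref.~\cite{vxr}.

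We have two goals. The first is to turn the result of Ref.~\cite{vxr} into a necessary and sufficient condition on both the gas and the trap. We assume neither integrability nor a mapping onto free particles, we allow any finite range for the emergent Hamiltonian, and we ask for locality at only one instant. The gases that pass this test turn out to be exactly the free paraparticle chains of Wang and Hazzard~\cite{wang} with a unitary exchange matrix. That those chains pass follows readily from their known algebraic structure. Our main result is that no others do. The second goal is to decide whether the Bose-Hubbard and XXZ chains can be rescued by replacing the trap with some other local operator.

The tool behind both answers is that an operator that is local before and after the evolution is fixed by its action on one particle. Every relation between one-particle matrices then becomes an exact many-body identity.

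\section{Emergent local Hamiltonian}\label{sec:setup}

We consider a finite but arbitrary number of particles in an infinite chain. Each site has a Hilbert space $\bigoplus_{n\ge0}\mathcal F_n$, where $\mathcal F_n$ holds $n$ particles and has finite (possibly zero) dimension. The space $\mathcal F_0$ is spanned by the empty state, and $m=\dim\mathcal F_1\ge1$ is the number of components. Fermions are included through the Jordan-Wigner transformation. The dynamics is generated by the translationally invariant Hamiltonian
\begin{equation}\label{H}
\hat H=-\sum_l(\hat e_l+\hat e_l^\dagger)+\sum_l\sum_{p\ge2}(\hat g_{l,p}+\hat g_{l,p}^\dagger)+\hat W .
\end{equation}
The operators $\hat e_l$ and $\hat g_{l,p}$ act on sites $l$ and $l+1$. They move one and $p$ particles to the right, respectively, with amplitudes that may depend on the states of both sites. $\hat W$ is any finite-range Hermitian interaction that commutes with all site occupations $\hat n_l$. We make two assumptions.

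(A) A lone particle hops with unit amplitude and keeps its internal state, and $\hat W$ vanishes on states with at most one particle. The one-particle Hamiltonian is thus $h=-(S+S^\dagger)$, with $S|l\rangle=|l+1\rangle$.

(B) A particle can always hop onto an empty site: $\hat e_l^\dagger$ is injective on $\mathcal F_0\otimes\mathcal F_n$ for all $n\ge1$.

This class contains the Bose- and Fermi-Hubbard chains with any number of components and any finite-range density or exchange interactions, the $t$-$J$ chain, and the XXZ chain of any spin.

We call $\hat A=\sum_l\hat A_l$ {\it local}, with range $r$, if each $\hat A_l$ acts on sites $l,\dots,l+r$, conserves the particle number, and annihilates the empty state. At each particle number, the coefficients may grow at most exponentially with $|l|$. To fix domains, let $x_1\le\dots\le x_N$ be the particle positions, and consider the norms $\|e^{c\sum_i|x_i|}\psi\|$ with real $c$. At fixed $N$, $\hat H$ is bounded in each of them, so $e^{-i\hat Ht}$ is bounded and invertible in each. Operator identities are meant on the states for which all these norms are finite. Local operators and time evolution preserve this set of states.

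The initial Hamiltonian is $\hat H_0=\hat H+\sum_lV(l)\hat n_l$, where the trap $V$ is real and grows at most exponentially. Writing $\hat A(t)=e^{-i\hat Ht}\hat Ae^{i\hat Ht}$, we follow Refs.~\cite{vir,vxr} and say that an emergent local Hamiltonian exists at time $t$ if
\begin{equation}
\hat{\mathcal H}(t)\equiv\hat H_0(t)
\end{equation}
is local. Eigenstates of $\hat H_0$ then evolve into eigenstates of a local operator, with the same eigenvalues.

For thermal states, this condition is also necessary for any local Gibbs description. Suppose that $\hat\rho_0\propto e^{-\beta(\hat H_0-\mu\hat N)}$ is normalizable, with $\hat N=\sum_l\hat n_l$. If $\hat\rho(t)\propto e^{-\beta\hat K}$ for a local $\hat K$, taking logarithms gives $\hat K=\hat{\mathcal H}(t)-\mu\hat N$. Hence, an emergent Gibbs ensemble exists precisely when $\hat{\mathcal H}(t)$ is local.

To state our result, we need the ideal gases of Ref.~\cite{wang}. Let $\Pi$ be a matrix on $\mathcal F_1\otimes\mathcal F_1$ that satisfies
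\begin{equation}\label{YB}
\Pi=\Pi^\dagger=\Pi^{-1},\qquad \Pi_1\Pi_2\Pi_1=\Pi_2\Pi_1\Pi_2 ,
\end{equation}
where $\Pi_j$ acts on factors $j$ and $j+1$ of a tensor power of $\mathcal F_1$. The $\Pi_j$ represent the permutation group. Let $\mathcal P_n$ project onto the vectors of $\mathcal F_1^{\otimes n}$ that are fixed by all of them. The {\it ideal $\Pi$ gas} has $\mathcal F_n=\mathcal P_n\mathcal F_1^{\otimes n}$, $\hat g_{l,p}=\hat W=0$, and
\begin{equation}\label{ideal}
\hat e_l=\sqrt{n(n'+1)}\;\,1^{\otimes(n-1)}\otimes\mathcal P_{n'+1}
\end{equation}
on $\mathcal F_n\otimes\mathcal F_{n'}\subset\mathcal F_1^{\otimes(n+n')}$. It satisfies (A) and (B). For $m=1$, $\Pi=1$ gives free bosons and $\Pi=-1$ gives the Tonks-Girardeau gas. For $m>1$, $\Pi=-1$ gives impenetrable multicomponent particles, and plus or minus the tensor flip gives free bosons or fermions.

Our main result is the following. {\it Assume {\rm (A)} and {\rm (B)}, and let $V(l)$ not be of the form $V_0+V_1l$. Then these statements are equivalent:}

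(i) {\it $\hat{\mathcal H}(t)$ is local at one time $t\neq0$.}

(ii) {\it $\hat{\mathcal H}(t)$ is local at all times, with a range bounded independently of $t$.}

(iii) {\it $V$ is a polynomial, and $\hat H$ describes an ideal $\Pi$ gas after a unitary change of basis in each $\mathcal F_n$, the same at all sites.}

Clearly, (ii) implies (i). We show in Sec.~\ref{sec:ideal} that (iii) implies (ii), and in Sec.~\ref{sec:nec} that (i) implies (iii).

\section{Expansion of ideal gases}\label{sec:ideal}

The ideal $\Pi$ gas has a first-quantized form. Consider wave functions $\Psi(x_1,\dots,x_N)\in\mathcal F_1^{\otimes N}$, with unordered arguments, that obey
\begin{equation}\label{sym}
\Psi(\dots,x_{j+1},x_j,\dots)=\Pi_j\Psi(\dots,x_j,x_{j+1},\dots).
\end{equation}
They are determined by their values at ordered positions, which lie in $\bigotimes_l\mathcal F_{n_l}$. Multiplying those values by $(N!/\prod_ln_l!)^{1/2}$ is a unitary map onto the lattice states. For a matrix $a$ acting on the position of one particle, let $\hat\Gamma(a)$ be its sum over all particles. It preserves Eq.~\eqref{sym}, and $[\hat\Gamma(a),\hat\Gamma(b)]=\hat\Gamma([a,b])$.

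Let $\hat\Gamma(|l+1\rangle\langle l|)$ act on a state with occupations $n$ and $n'$ at sites $l$ and $l+1$. Any of the $n'+1$ particles that end at $l+1$ may be the one that moved. By Eq.~\eqref{sym}, the sum over these choices gives $(n'+1)\mathcal P_{n'+1}$. The normalization contributes $[n/(n'+1)]^{1/2}$, and one obtains Eq.~\eqref{ideal}. Hence $\hat H=\hat\Gamma(h)$. Moreover, $\hat\Gamma(|l+s\rangle\langle l|)$ is a nested commutator of $\hat e_l,\dots,\hat e_{l+s-1}$, so it acts only on sites $l,\dots,l+s$. Banded matrices therefore give local operators.

The position operator $x$ evolves into $e^{-iht}xe^{iht}=x-tv$, where $v=i(S-S^\dagger)$. Consequently,
\begin{equation}\label{closed}
\hat{\mathcal H}(t)=\hat\Gamma\big(h+V(x-tv)\big).
\end{equation}
If $V$ has degree $\alpha$, the range is at most $\alpha$ at all times, which proves (ii).

The amplitudes in Eq.~\eqref{closed} can be written explicitly. Since $e^{ikx}Se^{-ikx}=e^{ik}S$, one has $e^{-iht}e^{ikx}e^{iht}=e^{ikx/2}e^{2t\sin(k/2)(S-S^\dagger)}e^{ikx/2}$. The generating function of the Bessel functions $J_s$ then gives
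\begin{multline}
\langle l+s|V(x-tv)|l\rangle\\
=V(-i\partial_k)\Big[e^{ik(l+s/2)}J_s\big(4t\sin\tfrac k2\big)\Big]_{k=0}.
\end{multline}
For $V(l)=(l/R)^2$ and $(l/R)^4$, this reproduces the two Hamiltonians of Ref.~\cite{vxr}. For any confining polynomial and any $\Pi$, a gas that starts in a ground state stays in a ground state of Eq.~\eqref{closed}, because $\hat{\mathcal H}(t)$ and $\hat H_0$ are unitarily equivalent.

\section{Constraints imposed by locality}\label{sec:nec}

We now fix one time $t\ne0$. Let $\mathcal L$ be the set of local operators $\hat A$ for which $\hat A(t)$ is also local. It is closed under linear combinations, commutators, adjoints, and translations, and it contains $\hat H$. We use two properties of the dynamics, which are proved in Appendixes~\ref{app:one} and~\ref{app:escape}.

(P1) {\it If the one-particle matrices $a$ and $e^{-iht}ae^{iht}$ are both banded, the entries along each diagonal of $a$ are polynomials in the position.}

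(P2) {\it If $\phi\neq0$ is a finite superposition of configurations of $N\ge2$ particles, then $e^{-i\hat Ht}\phi$ contains configurations with arbitrarily large diameter $x_N-x_1$.}

The second one has the following consequence.

(P3) {\it An operator in $\mathcal L$ that vanishes on all one-particle states is zero.}

To prove it, suppose that $\hat A\in\mathcal L$ is a counterexample, and let $N\ge2$ be the smallest particle number at which it does not vanish. Then $\hat A(t)$ also vanishes for fewer than $N$ particles. Let $r$ be the range of $\hat A(t)$. If an $N$-particle configuration has two consecutive particles more than $r$ sites apart, $\hat A(t)$ acts separately on the groups at either side of the gap, and gives zero. Every $N$-particle state in the image of $\hat A(t)$ thus has diameter at most $(N+1)r$. Now choose an $N$-particle basis state $\eta$ with $\phi=\hat A\eta\ne0$. The state $\phi$ is a finite superposition, and $e^{-i\hat Ht}\phi=\hat A(t)e^{-i\hat Ht}\eta$ has bounded diameter. This contradicts (P2).

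Assume now that (i) holds, so that $\sum_lV(l)\hat n_l\in\mathcal L$. By (P1), $V$ is a polynomial, and its degree is at least two. Its translates span all polynomials of the same or lower degree. Therefore,
\begin{equation}
\hat X_k=\sum_ll^k\,\hat n_l\in\mathcal L\qquad(k=0,1,2).
\end{equation}

We first use $\hat X_1$. The map $\delta=[\hat X_1,\,\cdot\,]$ preserves $\mathcal L$, and it multiplies a term that moves $p$ particles to the right by $p$. Hence,
\begin{equation}
(\delta^3-\delta)\hat H=\sum_{p\ge2}(p^3-p)\sum_l(\hat g_{l,p}-\hat g_{l,p}^\dagger)
\end{equation}
belongs to $\mathcal L$. It vanishes for one particle, so it is zero by (P3). Terms with different $l$ or $p$ change the occupations in different ways, so every $\hat g_{l,p}$ is zero. Next, $(1-\delta^2)\hat H=\hat W$ belongs to $\mathcal L$. By (A) and (P3),
\begin{equation}\label{W0}
\hat g_{l,p}=0,\qquad \hat W=0 .
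\end{equation}
Define $\hat Y_k=\sum_ll^k\hat e_l$. Then $\hat Y_0=-(\delta^2+\delta)\hat H/2$ is in $\mathcal L$. Its one-particle matrix is $S$, and $[S,S^\dagger]=0$. Using (P3) again,
\begin{equation}\label{YY}
[\hat Y_0,\hat Y_0^\dagger]=0 .
\end{equation}
For $l\ne l'$, the change of occupations produced by $[\hat e_l,\hat e_{l'}^\dagger]$ is nonzero and determines $l$ and $l'$. These terms cannot cancel in Eq.~\eqref{YY}, so each one vanishes.

We next use $\hat X_2$. Since $[\hat X_2,\hat e_l]=(2l+1)\hat e_l$, the operator $\hat Y_1$ is in $\mathcal L$. Its one-particle matrix is $Sx$, and $[Sx,S^\dagger]=-1$. By (P3),
\begin{equation}\label{Y1}
[\hat Y_1,\hat Y_0^\dagger]=-\hat N .
\end{equation}
In terms of the two-site operators $\hat d_l=[\hat e_l,\hat e_l^\dagger]-\hat n_{l+1}+\hat n_l$, Eqs.~\eqref{YY} and~\eqref{Y1} read $\sum_l\hat d_l=0$ and $\sum_ll\,\hat d_l=0$. Apply them to a state in which only site $0$ is occupied. The second shows that $\hat d_{-1}$ annihilates it, and the first then shows that $\hat d_0$ does too. So $\hat d_l$ vanishes whenever one of its sites is empty. Applying $\sum_l\hat d_l=0$ to states in which only sites $0$ and $1$ are occupied gives $\hat d_0=0$. We conclude that
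\begin{equation}\label{chev}
[\hat e_l,\hat e_{l'}^\dagger]=\delta_{ll'}(\hat n_{l+1}-\hat n_l).
\end{equation}

Equation~\eqref{chev} holds for any number of particles, and it fixes the algebra of the hopping operators. Consider $L$ consecutive sites at fixed $N$, which is a finite-dimensional space. The operators $\hat e_l$, $\hat e_l^\dagger$, and $\hat n_{l+1}-\hat n_l$ represent $sl_2$. Under commutation with them, $\hat e_{l\pm1}$ is a lowest-weight vector of weight $-1$, so it generates at most a doublet. This gives $[\hat e_l,[\hat e_l,\hat e_{l\pm1}]]=0$, while more distant hopping operators commute trivially. These relations, their adjoints, Eq.~\eqref{chev}, and the commutators with the $\hat n_l$ are the defining relations of $gl_L$, by Serre's theorem~\cite{humphreys}. Hence, there are operators $\hat E_{xy}=\hat E_{yx}^\dagger$, with $\hat E_{l+1,l}=\hat e_l$ and $\hat E_{ll}=\hat n_l$, such that
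\begin{equation}\label{gl}
[\hat E_{xy},\hat E_{x'y'}]=\delta_{yx'}\hat E_{xy'}-\delta_{xy'}\hat E_{x'y}.
\end{equation}
In Appendix~\ref{app:pi}, we construct from them a matrix $\Pi$ and an on-site change of basis that brings $\hat e_l$ to the form~\eqref{ideal}. This completes the proof of (iii).

\section{Consequences for interacting gases}

For one component, Eq.~\eqref{YB} leaves only $\Pi=\pm1$. The Tonks-Girardeau gas of Ref.~\cite{vxr} is therefore the only one-component gas in our class, other than free bosons, whose release from a harmonic trap has an emergent local Hamiltonian. Equation~\eqref{W0} excludes the Bose- and Fermi-Hubbard chains at every finite $U\neq0$, the $t$-$J$ chain at $J\ne0$, and hard-core bosons with any finite-range density interaction. For these models the construction fails at every $t\ne0$. Integrability does not help, and no choice of occupation-dependent hopping can compensate for $\hat W\neq0$.

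For several components, locality restricts even the number of states per site. Lechner, Pennig, and Wood proved that, for every solution of Eq.~\eqref{YB}, there are positive integers $c_i$ and $d_j$ with $\sum_ic_i+\sum_jd_j=m$ and ${\rm Tr}(\Pi_1\cdots\Pi_{n-1})=\sum_ic_i^n-\sum_j(-d_j)^n$, and that all such choices occur~\cite{lpw}. The dimension ${\rm Tr}\,\mathcal P_n$ is an average of traces of permutations, which factorize over cycles. This gives their Hilbert series,
\begin{equation}
\sum_{n\ge0}z^n\dim\mathcal F_n=\frac{\prod_j(1+d_jz)}{\prod_i(1-c_iz)} .
\end{equation}
A gas whose on-site state counting differs from this form has no emergent local Hamiltonian in any nonlinear trap, whatever its couplings. For two components and a finite on-site space, the only options are $1+2z$ and $(1+z)^2$.

Linear potentials are a true exception. Equations~\eqref{W0} and~\eqref{YY} used only $\hat X_1\in\mathcal L$. Conversely, they imply $\hat X_1(t)=\hat X_1-it(\hat Y_0-\hat Y_0^\dagger)$. They are thus necessary and sufficient for a linear potential of nonzero slope. The interacting $q$-boson chain~\cite{qboson} satisfies them. It has $\hat e_l=\hat b_{l+1}^\dagger\hat b_l$, with $\hat b|n\rangle=[n]^{1/2}|n-1\rangle$, $[n]=(1-q^n)/(1-q)$, and $0\le q<1$. One finds $[\hat e_l,\hat e_{l'}^\dagger]=\delta_{ll'}([\hat n_{l+1}]-[\hat n_l])$, so Eq.~\eqref{YY} holds while Eq.~\eqref{chev} fails. This gas has an emergent local Hamiltonian for a tilt but not for a harmonic trap.

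\section{General initial Hamiltonians}

One might hope to restore locality by adding inhomogeneous hopping or interaction terms to the trap. We therefore let $\hat H_0$ be an arbitrary local operator and take $m=1$. Let $\hat{\mathcal T}$ translate by one site, and write $\nabla\hat A=\hat{\mathcal T}\hat A\hat{\mathcal T}^\dagger-\hat A$. At any given $t\ne0$, the following holds.

(a) {\it For the Tonks-Girardeau and ideal Bose gases, $\hat{\mathcal H}(t)$ is local if and only if $\hat H_0=\hat\Gamma(a)$, where $a$ is banded with polynomial diagonals.}

(b) {\it For hard-core bosons with $\hat W=\Delta\sum_l\hat n_l\hat n_{l+1}$ and $\Delta\neq0$ (the XXZ chain), locality of $\hat{\mathcal H}(t)$ requires $\nabla^2\hat H_0=0$. The coefficients of $\hat H_0$ are then at most linear in position, as for the boost operator.}

(c) {\it For the Bose-Hubbard chain, $\hat W=(U/2)\sum_l\hat n_l(\hat n_l-1)$ with $U\ne0$, $\hat{\mathcal H}(t)$ is local if and only if $[\hat H,\hat H_0]=0$.}

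By (P1), the one-particle matrix of any $\hat H_0\in\mathcal L$ is $a=\sum_{j=0}^px^ja_j(S)$, with Laurent polynomials $a_j$. Any such matrix evolves into the banded matrix $\sum_j(x-tv)^ja_j(S)$. In case (a), $\hat\Gamma(a)$ is therefore in $\mathcal L$, and (P3) gives $\hat H_0=\hat\Gamma(a)$.

For (b) and (c), we show that $a$ must commute with two-body scattering, an idea that goes back to Coleman and Mandula~\cite{cm}. Both $[h,\,\cdot\,]$ and $\nabla$ lower the degree $p$. By (P3), applying either $[\hat H,\,\cdot\,]$ or $\nabla$ to $\hat H_0$ a total of $p+1$ times gives zero. It remains to prove that $p\le1$ in case (b) and $p=0$ in case (c).

The two-particle scattering states are $\psi=w_{12}+\zeta w_{21}$ for $x_1\le x_2$, with $w_{12}=e^{i(k_1x_1+k_2x_2)}$ and $w_{21}=e^{i(k_2x_1+k_1x_2)}$. The Schr\"odinger equation at contact gives, in the two cases,
\begin{align}
\zeta&=-\frac{1+e^{i(k_1+k_2)}+\Delta e^{ik_2}}{1+e^{i(k_1+k_2)}+\Delta e^{ik_1}},\\
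\zeta&=\frac{\sin k_1-\sin k_2-iU/2}{\sin k_1-\sin k_2+iU/2}.\label{zBH}
\end{align}
Take generic real $k_1$ and $k_2$, and let $\epsilon$ and $\tau$ be the eigenvalues of $\hat H$ and $\hat{\mathcal T}$ on $\psi$. Local operators are banded, so they can be applied to these non-normalizable states. Define
\begin{equation}
D=\sum_{\nu=1,2}\sum_{j=0}^pa_j(e^{-ik_\nu})(-i\partial_{k_\nu})^j .
\end{equation}
For large $x_2-x_1$, $\hat H_0$ acts on each particle separately, so $\hat H_0\psi=Dw_{12}+\zeta Dw_{21}$. In that region,
\begin{equation}\label{xi}
\xi\equiv D\psi-\hat H_0\psi=[D,\zeta]\,w_{21},
\end{equation}
which is a polynomial in $x_1$ and $x_2$ times $w_{21}$.

The function $\xi$ is annihilated everywhere by $(\hat H-\epsilon)^{p+1}$ and by $(\hat{\mathcal T}-\tau)^{p+1}$. For $\hat H_0\psi$, this follows from the vanishing of the nested commutators and differences. For $D\psi$, it follows by differentiating the eigenvalue equations. If $\xi\ne0$, repeated application of $\hat H-\epsilon$ and $\hat{\mathcal T}-\tau$ yields a nonzero common eigenfunction, which is again a polynomial times $w_{21}$ at large separation. At fixed total quasimomentum, however, the eigenvalue equation is a three-term recurrence in $x_2-x_1$ that starts at contact and has hopping $-2\cos[(k_1+k_2)/2]\neq0$. Its only solutions are multiples of $\psi$, which contains $w_{12}$. Hence $\xi=0$.

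Suppose that $p\ge2$ and $a_p\ne0$. The coefficient of $x_2^{p-1}$ in Eq.~\eqref{xi} is proportional to $a_p(e^{-ik_1})\partial_{k_1}\zeta$, so $\zeta$ would be independent of $k_1$. This is false in both cases, since $\zeta=-1$ at $k_1=k_2$ but not identically. This proves (b). For $p=1$, Eqs.~\eqref{zBH} and~\eqref{xi} require $a_1(e^{-ik})\cos k$ to be independent of $k$. Setting $k=\pi/2$ shows that it is zero, so $a_1=0$. This proves (c), whose converse is immediate.

\section{Conclusions}

We have determined when the release of a one-dimensional lattice gas from a trap has an emergent local Hamiltonian. For nonlinear traps, this happens exactly for polynomial potentials and ideal gases with an exchange matrix obeying Eq.~\eqref{YB}. One instant of locality in the harmonic trap implies locality at all times in every polynomial trap. The same criterion decides whether an expanding thermal state is a Gibbs state of a local operator. In the Bose-Hubbard chain, no other local choice of initial Hamiltonian evades the obstruction.

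Our results concern operators of strictly finite range. They do not exclude approximate emergent Hamiltonians near the ideal gases, nor a local parent Hamiltonian for an individual pure state that is unrelated to $\hat H_0(t)$. They also leave out component-dependent or longer-range hopping, and clusters that cannot dissociate.

\appendix

\section{One-particle matrices}\label{app:one}

Here we prove (P1). The entries of $a$ may be matrices in the internal space, on which $h$ acts trivially. Call the entries $\langle l+s|a|l\rangle$ the $s$th diagonal, and let them vanish for $|s|>r$. Commuting with $x$ multiplies the $s$th diagonal by $s$. Hence $f([x,\,\cdot\,])a=0$, where $f(z)=\prod_{|s|\le r}(z-s)$ has degree $\nu=2r+1$. Conjugating with $e^{-iht}$ gives $f([y,\,\cdot\,])b=0$, with $b=e^{-iht}ae^{iht}$ and $y=x-tv$.

With $\nabla b=SbS^\dagger-b$, one has
\begin{equation}
[y,b]=[x,b]-it\big[(\nabla b)S+S^\dagger\nabla b\big].
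\end{equation}
Let $s$ be the largest index of a nonzero diagonal of $b$. Diagonal $s+\nu$ of $f([y,\,\cdot\,])b$ then comes only from $(-it)^\nu(\nabla^\nu b)S^\nu$. It must vanish, so the $s$th diagonal of $\nabla^\nu b$ is zero.

Translations commute with $h$, so the argument can be repeated for the pair $\nabla^\nu a$ and $\nabla^\nu b$. Each repetition removes the top diagonal of $b$ and creates no new one. As $b$ is banded, $\nabla^kb=0$ for some $k$. Then $\nabla^ka=0$, which means that each diagonal of $a$ is a polynomial.

\section{Escape of one particle}\label{app:escape}

Here we prove (P2), by computing the amplitude for one particle to travel far from the rest. Uniqueness theorems at two times are known for the one-particle discrete Schr\"odinger equation~\cite{jaming}. The use of the terms of widest support is also familiar from proofs of the absence of local conserved quantities~\cite{shiraishi}.

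Let $r\ge1$ be the range of $\hat H$. Each term of $\hat H$ changes each ordered position $x_i$ by at most one. Write $\hat H=\hat B+\hat C+\hat D$, where the three parts change $x_1$ by $-1$, $0$, and $+1$. In the $N$-particle sector, each has norm at most $\kappa=\max(1,\|\hat H\|)$. We use two facts. First, $\hat B$ never increases $x_2$. Second, if $x_2-x_1>r$, no term of $\hat H$ touches both the first particle and the others. By (A), $\hat B$ then shifts the first particle to the left with amplitude $-1$, and $\hat C$ acts as $\hat H$ on the other $N-1$ particles.

Translate $\phi$ so that its leftmost occupied site is $0$, and let $\phi_0\neq0$ be its part with $x_1=0$. For $w\ge0$, let $\hat Q_w$ project onto $x_2\ge-w$. Define $\chi$ by
\begin{equation}\label{chi}
\hat Q_w\hat B^K\phi_0=(-1)^K|{-K}\rangle\otimes\hat Q_w\chi,\qquad K>w+r .
\end{equation}
Here $\chi$ describes the internal state of the first particle together with the other $N-1$ particles. The two facts show that Eq.~\eqref{chi} is consistent for all $K$ and $w$. Since $\|\hat Q_w\chi\|\le\kappa^{w+r+1}\|\phi\|$, $\chi$ has a finite weighted norm for $c<-\ln\kappa$.

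Moreover, $\chi\neq0$. For $w=0$, the first step in Eq.~\eqref{chi} must move exactly one particle from site $0$ to site $-1$, and the later steps only shift that particle. So $\hat Q_0\chi$ is $\hat e_{-1}^\dagger\phi_0$ with the position of the first particle removed, and this is nonzero by (B).

We claim that, for each $w$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{n!}{(it)^n}\langle-n|\hat Q_we^{-i\hat Ht}\phi=\hat Q_we^{-i\hat Ht}\chi .
\end{equation}
On the left, $\langle-n|$ selects $x_1=-n$ and removes that coordinate. On the right, $\hat H$ acts on the $N-1$ remaining particles.

Expand the left side in powers $\hat H^{n+j}$, and each power in words made of $\hat B$, $\hat C$, and $\hat D$. A word contributes only if it has at least $n$ letters $\hat B$. Hence $j\ge0$, and there are at most $3^j\binom{n+j}{j}$ contributing words. At most $j$ letters can increase $x_2$, so $x_2\ge-w-j$ throughout, and we may insert $\hat Q_{w+j}$ between all letters.

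Set $K=w+j+r+1$. For a given word, the final value of $x_1$ fixes its value at every step. At least $n-K$ letters are $\hat B$'s that act at $x_1\le-K$, where they are isometries. The other letters number at most $j+K$, so the word contributes a norm of at most $\kappa^{j+K}\|\phi\|$. The term of order $n+j$ in Eq.~\eqref{limit} is therefore bounded by
\begin{equation}
\kappa^{w+r+1}\|\phi\|\,\frac{(3\kappa^2|t|)^j}{j!},
\end{equation}
uniformly in $n$. The limit can thus be taken term by term in $j$.

At fixed $j$, all but $O(n^{j-1})$ contributing words have exactly $j$ letters other than $\hat B$, none of them among the first $K$ to act. The exceptions are negligible, because $n!/(n+j)!\sim n^{-j}$. Each remaining word has exactly $n$ letters $\hat B$. To reach $x_1=-n$, it must act on $\phi_0$, and its other letters must all be $\hat C$. By Eq.~\eqref{chi} and the second fact above, it contributes $(-1)^n\hat Q_w\hat H^j\chi$. There are $\binom{n+j-K}{j}\sim n^j/j!$ such words, so the term of order $n+j$ tends to $(-it)^j\hat Q_w\hat H^j\chi/j!$. Summing over $j$ gives Eq.~\eqref{limit}.

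If $e^{-i\hat Ht}\phi$ had bounded diameter, the left side of Eq.~\eqref{limit} would vanish for every $w$. Then $e^{-i\hat Ht}\chi=0$. Since $e^{-i\hat Ht}$ is invertible in each weighted norm, this contradicts $\chi\neq0$.

\section{Construction of the exchange matrix}\label{app:pi}

Here we derive Eq.~\eqref{ideal} from Eq.~\eqref{gl} and assumption (A). As in Schur-Weyl duality~\cite{green}, we recover a representation of $gl_L$ from its states with singly occupied sites. We must also check that the resulting map acts site by site.

The $\hat n_l$ have integer spectrum, so Eq.~\eqref{gl} integrates to a unitary representation of $U(L)$. The transposition of $l$ and $l+1$ is represented by the two-site operator
\begin{equation}
\hat P_l=\exp\Big[\frac{i\pi}{2}\big(\hat n_l+\hat n_{l+1}-\hat e_l-\hat e_l^\dagger\big)\Big].
\end{equation}
It exchanges the two occupations, so it preserves $\mathcal F_1\otimes\mathcal F_1$. We define $\Pi$ as its restriction to that space. The relations among transpositions give Eq.~\eqref{YB}.

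Let $\psi$ be an $N$-particle state on the sites $\Lambda=\{1,\dots,L\}$. Add the empty sites $y_j=L+j$, $j=1,\dots,N$, and use Eq.~\eqref{gl} on the enlarged segment. For $x_j\in\Lambda$, define
\begin{equation}\label{map}
\Psi(x_1,\dots,x_N)=\frac{1}{\sqrt{N!}}\,\hat E_{y_1x_1}\cdots\hat E_{y_Nx_N}\psi .
\end{equation}
The right side has $\Lambda$ empty and one particle at each $y_j$, so it is a vector in $\mathcal F_1^{\otimes N}$. The map $\psi\mapsto\Psi$ has four properties.

First, $\Psi$ obeys Eq.~\eqref{sym}. The factors in Eq.~\eqref{map} commute, conjugation by $\hat P_{y_j}$ exchanges $y_j$ and $y_{j+1}$, and $\hat P_{y_j}\psi=\psi$.

Second, the map is an isometry. If site $y\neq x$ is empty in a state $\phi$, Eq.~\eqref{gl} gives $\|\hat E_{yx}\phi\|^2=\langle\phi|\hat n_x|\phi\rangle$. Summing successively over $x_1,\dots,x_N$ produces the factors $1,2,\dots,N$.

Third, the map takes $\hat E_{xx'}$ to $\hat\Gamma(|x\rangle\langle x'|)$ for $x,x'\in\Lambda$. To see this, insert $\hat E_{xx'}$ before $\psi$ in Eq.~\eqref{map} and move it to the left, using $[\hat E_{y_jx_j},\hat E_{xx'}]=\delta_{x_jx}\hat E_{y_jx'}$. At the far left it acts on an empty $\Lambda$ and gives zero.

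Fourth, the map acts site by site. Take a product state $\psi=\bigotimes_l\psi_l$ with $\psi_l\in\mathcal F_{n_l}$. At ordered positions, $\Psi$ vanishes unless the $x_j$ list these occupations. In that case, each $\hat E_{y_jx_j}$ acts when the sites $x_j+1,\dots,y_j$ are empty. Induction on $\hat E_{yx}=[\hat e_{y-1},\hat E_{y-1,x}]$ shows that it then equals $\hat e_{y_j-1}\cdots\hat e_{x_j}$. The first hop is a site-independent map $G_n:\mathcal F_n\to\mathcal F_{n-1}\otimes\mathcal F_1$. By (A), the other hops only transport the extracted particle. Defining $u_0=1$ and $u_n=n^{-1/2}(u_{n-1}\otimes1)G_n$, we obtain
\begin{equation}\label{prod}
\Big(\frac{N!}{\prod_ln_l!}\Big)^{1/2}\Psi(x_1,\dots,x_N)=\bigotimes_lu_{n_l}\psi_l .
\end{equation}
The $u_n$ do not depend on $l$, $L$, or $N$, and $u_1=1$. The first two properties, applied to a single occupied site, show that $u_n$ is an isometry from $\mathcal F_n$ into $\mathcal P_n\mathcal F_1^{\otimes n}$.

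It remains to show that $u_n$ is onto. Take $N=n$ and $L=n+1$. By the third property, the image of the map is invariant under all $\hat\Gamma(|x\rangle\langle x'|)$. This set is closed under adjoints, so the orthogonal complement of the image, among the functions obeying Eq.~\eqref{sym}, is invariant too. Suppose that a nonzero $\omega\in\mathcal P_n\mathcal F_1^{\otimes n}$ is orthogonal to the range of $u_n$. The wave function equal to $\omega$ at $(1,\dots,1)$, and zero elsewhere, lies in the complement. Applying $\hat\Gamma(|2\rangle\langle1|)\cdots\hat\Gamma(|n+1\rangle\langle1|)$ gives a wave function in the complement that has one particle on each of the sites $2,\dots,n+1$ and takes the value $\omega$. But every wave function with only singly occupied sites is in the image, by Eq.~\eqref{prod} with $u_1=1$. This is a contradiction.

The $u_n$ are therefore unitary. By Eq.~\eqref{prod} and the third property, they take $\hat e_l$ to $\hat\Gamma(|l+1\rangle\langle l|)$, which is Eq.~\eqref{ideal}.

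\end{document}
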